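\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OQ}{\Omega^{\Q}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Characteristic Numbers of Einstein Manifolds]{Projective Plane Bundles and the Characteristic Numbers of Einstein Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
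\subjclass[2020]{Primary 53C25; Secondary 57R75, 14J40}
\keywords{Bordism, Einstein manifolds, Hitchin-Thorpe inequality}

\begin{abstract}
We show that the Hitchin-Thorpe inequality has no analogue above dimension four: up to a common positive factor, the Euler characteristic and the Pontrjagin numbers of any closed oriented manifold of dimension $\geq 5$ are those of a connected Einstein manifold. If the Euler characteristic is left free, no factor is needed. Both results rest on the fact that $\CP^2$-bundles supply generators of the oriented cobordism ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our main result is
\begin{thm}\label{main}
Let $M$ be a closed oriented manifold of dimension $\geq5$. There is an integer $N_0\geq1$ such that for every positive multiple $N$ of $N_0$ some closed connected oriented Einstein manifold $X$ of the same dimension satisfies
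\[
\chi(X)=N\chi(M)\quad\text{and}\quad p_I(X)=Np_I(M)\ \text{for all Pontrjagin numbers}\ p_I.
\]
In even dimensions $X$ can be chosen K\"ahler-Einstein with negative scalar curvature, carrying its complex orientation or the opposite one.
\end{thm}

In dimension four this is false, since Einstein manifolds obey the inequality $2\chi\geq|p_1|$ of Thorpe \cite{thorpe} and Hitchin \cite{hitchin}. It is an old question whether there is any topological obstruction to Einstein metrics in higher dimensions (cf. \cite{besse}, Ch. 0 and 6). The first candidates are inequalities between the Euler characteristic and the Pontrjagin numbers, as these are the characteristic numbers given by curvature integrals. A particular inequality can often be refuted by an isolated example. Theorem \ref{main} realizes a dense set of rays and so excludes all of them:
\begin{cor}
Let $k\geq2$ and let $\Phi$ be a continuous function of the real variables $(\chi,(p_I)_{|I|=k})$ which is positively homogeneous of positive degree. If $\Phi$ is bounded below on closed connected oriented Einstein manifolds of dimension $4k$, then $\Phi\geq0$ everywhere.
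\end{cor}

For the Pontrjagin numbers alone we prove an exact statement. Let $\Omega_*$ be the oriented cobordism ring.
\begin{thm}\label{exact}
For $k\geq1$ every class in $\Omega_{4k}/\Tor$ contains a closed connected K\"ahler-Einstein manifold of negative scalar curvature.
\end{thm}

The difficulty in both theorems is connectedness, for there is no connected sum of Einstein metrics. Our manifolds are projective varieties with ample canonical bundle, which are K\"ahler-Einstein by Aubin \cite{aubin} and Yau \cite{yau}. The \emph{Chern} numbers of such varieties are far from arbitrary: their ratios are bounded \cite{hunt}, \cite{dusun}. The closest realization results known to us use projective bundles \cite{kotschick}, \cite{st} or blow-ups \cite{johnston}, \cite{su} to produce connected varieties with prescribed characteristic numbers of various kinds. Those varieties do not have ample canonical bundle. We are not aware of an earlier proof of either theorem in any dimension $4k\geq8$.

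The main idea comes from F\"uhring \cite{fuehring}. Following Stolz \cite{stolz}, he showed that $\CP^2$-bundles generate $\Omega_*$ by computing the integration along the fiber of the universal bundle, and he applied this to positive scalar curvature. We let $\CP^2$-bundles enter as exceptional divisors. Suppose that a cyclic group of order $r\geq4$ fixes a submanifold of complex codimension three and acts on its normal bundle by scalars. The resolution of the quotient then contains a $\CP^2$-bundle on whose fibers the canonical bundle is \emph{positive}. Its contribution to the cobordism class is an integral along the fiber, and these integrals again yield polynomial generators.

We also use the surfaces of Kodaira \cite{kodaira} and Atiyah \cite{atiyah} to change signs, and a surface of Livn\'e \cite{livne} to control the Euler characteristic. Adjusting invariants by base change and by imposing singularities is familiar from the geography of surfaces \cite{sommese}, \cite{persson}.

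\begin{rem}
We do not know whether one can take $N=1$ in Theorem \ref{main}. We do not prescribe Stiefel-Whitney numbers, and we make no claim that $M$ itself admits an Einstein metric.
\end{rem}

Sec. \ref{outline} splits Theorem \ref{main} into two constructions. Both depend on the transfer computation of Sec. \ref{transfer}. They are carried out in Sec. \ref{covers} and \ref{slivne} and combined in Sec. \ref{euler}. Theorem \ref{exact} is proved in Sec. \ref{integral}.

\section{Outline of the proof}\label{outline}

Unless stated otherwise, a \emph{variety} is a smooth connected complex projective variety, and its dimension is the complex one. Smooth divisors may be disconnected. We write line bundles additively and often omit pullbacks from the notation. We shall use the following fact several times.
\begin{itemize}
\item[$(*)$] Let $p\colon Z\to B$ be a morphism of projective schemes. If $H$ is nef and $p$-ample and $A$ is ample on $B$, then $H+p^*A$ is ample.
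\end{itemize}
Indeed, $H+kp^*A$ is ample for large $k$, and one adds the nef class $(k-1)H$.

Put $\OQ_*:=\Omega_*\otimes\Q$. The class $[M]\in\OQ_*$ records exactly the Pontrjagin numbers of $M$. Let
\[
Q(x)=1+q_1x^2+q_2x^4+\dots,\qquad q_k\in\OQ_{4k},
\]
be the characteristic series of the genus $M\mapsto[M]$, and let $\PP$ be the corresponding multiplicative class (cf. \cite{hirz}). Thus $\PP(L)=Q(c_1L)$ for a complex line bundle, $\int_M\PP(M)=[M]$, and $\OQ_*=\Q[q_1,q_2,\dots]$. We shall prove
\begin{thm}\label{alg}
Let $n\geq3$, $\chi_0\in\Q$ and $z\in\OQ_{2n}$. There are a rational number $\lambda>0$ and an $n$-dimensional variety $X$ with $K_X$ ample and $b_1(X)>0$ such that $\chi(X)=\lambda\chi_0$ and $[X]=\pm\lambda z$.
\end{thm}
Such an $X$ is K\"ahler-Einstein and has connected coverings of every degree. So Theorem \ref{main} follows in even dimensions. In odd dimensions all the numbers vanish and a sphere will do.

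Let $P_m:=(\CP^1)^m$, so that $H^*(P_m;\Q)=\Q[t_1,\dots,t_m]/(t_i^2)$ and $\PP(P_m)=1$. Put
\[
V_m:=\bigoplus_{\emptyset\neq I\subset\{1,\dots,m\}}\OQ_{2|I|}\cdot t_I,\qquad t_I:=\prod_{i\in I}t_i.
\]
\begin{dfn}
A surjective morphism $f\colon U\to P_m$ from an $m$-dimensional variety is \emph{admissible} if $K_f:=K_U-f^*K_{P_m}$ is $f$-ample. Its \emph{class} is
\[
\cl f:=\frac{1}{\deg f}\,f_*\PP(U)\in1+V_m.
\]
\end{dfn}
Finite maps are admissible. The first construction shows that, up to rescaling, every class occurs.
\begin{thm}\label{cover}
For $u\in1+V_m$ and all sufficiently divisible $d\geq1$ there is an admissible map $f$ with $\cl f=u(dt_1,\dots,dt_m)$.
\end{thm}
The second construction raises the dimension by two.
\begin{thm}\label{twist}
There is a series $\xi(x)=\sum_{j\geq0}\xi_jx^{2j}$, whose coefficients $\xi_j\in\OQ_{4j+4}$ are polynomial generators of $\OQ_*$, with the following property. Let $U$ be a variety and $L$ a nontrivial globally generated line bundle with $K_U+2L$ ample. Put $x=c_1L$ and let $D\in|5L|$ be smooth. Then there is a variety $X$ of dimension $\dim U+2$, mapping onto $U$, with $K_X$ ample and
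\[
[X]=\int_U\PP(U)\,\xi(x),\qquad\chi(X)=75\chi(U)+10\chi(D).
\]
\end{thm}
Since the $\xi_j$ are generators, Theorem \ref{cover} lets us prescribe $[X]$ up to a factor. In our examples $\chi(U)$ and $\chi(D)$ have opposite signs, and we balance them against each other to prescribe $\chi(X)$.

\section{The transfer formula}\label{transfer}

Let $B$ be a variety and $D\in|rL|$ a nonempty smooth divisor, $x=c_1L$. The associated $r$-fold cyclic cover $Y\to B$ is a variety. The group $\mu_r$ of $r$-th roots of unity acts freely off the ramification divisor $R\cong D$, and by scalar multiplication on its normal bundle. The logarithmic tangent bundle of $(B,D)$ pulls back to that of $(Y,R)$, whence
\begin{equation}\label{kth}
TY=TB+\OO(R)-\OO(rR)
\end{equation}
in $K$-theory. As $\OO(R)=L$ we get
\begin{equation}\label{cyc}
K_Y=K_B+(r-1)L,\qquad\PP(Y)=\PP(B)\,\Theta_r(x),\qquad\Theta_r(x):=Q(x)/Q(rx).
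\end{equation}

Now let $\mu_r$ act on a variety $W$, freely off a submanifold $i\colon Z\hookrightarrow W$ of codimension three. Assume that $Z$ is fixed and that $\mu_r$ acts on its normal bundle $\nu$ by scalar multiplication. Let $\pi\colon\widetilde W\to W$ be the blow-up of $Z$. The exceptional divisor $j\colon E\hookrightarrow\widetilde W$ is a $\CP^2$-bundle over $Z$. It is fixed pointwise, and the action is free elsewhere. So the quotient $p\colon\widetilde W\to X:=\widetilde W/\mu_r$ is a variety, which we call the \emph{resolved quotient} of $W$. We have
\begin{equation}\label{can}
p^*K_X=K_{\widetilde W}-(r-1)E=K_W-(r-3)E.
\end{equation}

Let $x_1,x_2,x_3$ be the Chern roots of $\nu$ and let $h_l$ denote the complete symmetric polynomial of degree $l$. Define $g_l$ and $\psi_r$ by
\[
g(\ep):=Q(r\ep)\prod_{a=1}^3\frac{Q(x_a-\ep)}{Q(x_a)}=1+\sum_{l\geq1}g_l\ep^l,\qquad
\psi_r(x_1,x_2,x_3):=\sum_{l\geq3}g_l\,h_{l-3}(x_1,x_2,x_3).
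\]
\begin{prop}\label{formula}
$\pi_*p^*\PP(X)=\PP(W)\bigl(1+i_*\psi_r(x_1,x_2,x_3)\bigr)$.
\end{prop}
\begin{proof}
Let $\ep$ stand for $c_1\OO(E)$, and read an expression $\ep\cdot a(\ep,x_1,x_2,x_3)$ as the class $j_*a$ on $\widetilde W$. This respects products because $j_*a\cdot j_*b=j_*(\ep ab)$. There is an exact sequence (cf. \cite{fulton}, Lemma 15.4)
\[
0\to T\widetilde W\to\pi^*TW\to j_*\bigl(\nu/\OO_E(E)\bigr)\to0.
\]
The Grothendieck-Riemann-Roch theorem for $j$ and formula \eqref{kth} for $p$ give
\[
\operatorname{ch}(p^*TX-\pi^*TW)=e^{r\ep}-1+\sum_a\bigl(e^{x_a-\ep}-e^{x_a}\bigr).
\]
Hence $p^*\PP(X)=\pi^*\PP(W)\,g(\ep)$. Integration along the fiber of $E\to Z$ sends $\ep^{l-1}$ to $h_{l-3}(x_1,x_2,x_3)$, and the claim follows.
\end{proof}

We need $\psi_r$ only for special normal bundles. Write
\[
\psi_r(y,0,x)\equiv\alpha_r(x)+y\beta_r(x)\bmod y^2,\quad
\alpha_r(x)=\sum_{k\geq2}\alpha_{r,k}x^{2k-3},\quad\beta_r(x)=\sum_{k\geq2}\beta_{r,k}x^{2k-4},
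\]
with $\alpha_{r,k},\beta_{r,k}\in\OQ_{4k}$. The next statement is our counterpart of the computation of the numbers $S_n(PE_r)$ in \cite{fuehring}, Sec. 8.
\begin{prop}\label{gen}
For $r\geq4$ and $k\geq2$ the elements $\alpha_{r,k}$ and $\beta_{r,k}$ are indecomposable. The elements $\beta_{4,2}$ and $\beta_{5,2}$ span $\OQ_8$.
\end{prop}
\begin{proof}
The map $\ep^l\mapsto h_{l-3}(x_1,x_2,x_3)$ is the divided difference at the nodes $0,x_1,x_2,x_3$. So it sends $(\ep-c)^l$ to $h_{l-3}(-c,x_1-c,x_2-c,x_3-c)$. Modulo decomposables, the coefficient of $q_k$ in $g$ is $(r\ep)^{2k}+\sum_a((\ep-x_a)^{2k}-x_a^{2k})$. Its coefficient in $\psi_r(y,0,x)$ is therefore
\[
(r^{2k}+1)h_{2k-3}(y,x)+h_{2k-3}(-y,-y,x-y)+h_{2k-3}(-x,-x,y-x).
\]
Expanding to first order in $y$ we obtain, modulo decomposables,
\[
\alpha_{r,k}\equiv\Bigl(r^{2k}+2-\binom{2k-1}{2}\Bigr)q_k,\qquad
\beta_{r,k}\equiv\Bigl(r^{2k}+2-2k+\binom{2k-1}{3}\Bigr)q_k.
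\]
Both numbers are positive.

For $(x_1,x_2,x_3)=(y,0,0)$ the part of $g$ of degree four is
\[
\tfrac12q_1^2\bigl((r^2+3)\ep^2-2y\ep\bigr)^2+\bigl(q_2-\tfrac12q_1^2\bigr)\bigl((r^4+2)\ep^4+(\ep-y)^4-y^4\bigr).
\]
Replacing $\ep^4$ by $y$, $\ep^3$ by $1$ and lower powers by $0$ yields
\[
\beta_{r,2}=(r^2-1)\bigl(q_1^2+(r^2+1)q_2\bigr).
\]
These elements are independent for $r=4,5$.
\end{proof}

\section{Admissible maps}\label{covers}

Here we prove Theorem \ref{cover}. Our substitute for the connected sum is the fiber product over $P_m$.
\begin{lem}\label{fp}
Let $f\colon U\to P_m$ and $f'\colon U'\to P_m$ be admissible. After composing $f'$ with a general element of $PGL_2(\C)^m$, the fiber product $f''\colon U''\to P_m$ is admissible, and
\[
\deg f''=\deg f\deg f',\qquad K_{f''}=K_f+K_{f'},\qquad\cl{f''}=\cl f\cl{f'}.
\]
\end{lem}
\begin{proof}
The group acts transitively on $P_m$, so the two maps are transversal by Kleiman's theorem \cite{kleiman}. Thus $U''$ is smooth of pure dimension $m$ with $TU''=TU+TU'-TP_m$, and $f''_*(a\cdot a')=f_*a\cdot f'_*a'$ for classes $a$ on $U$ and $a'$ on $U'$. This gives the formulas and the relative ampleness.

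It remains to see that $U''$ is connected. Choose proper closed subsets $\Delta,\Delta'\subset P_m$ over whose complements $f$ and $f'$, respectively, are finite and \'etale. By Kleiman's dimension formula, $f^{-1}(\Delta)\times_{P_m}U'$ and $U\times_{P_m}f'^{-1}(\Delta')$ have dimension $<m$. So every component of $U''$ dominates $P_m$. Moreover $\Delta\cap\Delta'$ has codimension $\geq2$. Hence the Galois closures of $\C(U)$ and $\C(U')$ over $\C(P_m)$ intersect in an extension which is unramified in codimension one. By purity of the branch locus and $\pi_1(P_m)=1$ this extension is trivial. Therefore $\C(U)\otimes_{\C(P_m)}\C(U')$ is a field, and $U''$ has one component.
\end{proof}

All fiber products below are taken in this general position. We record two special cases.

\emph{Base change.} Let $P_m\to P_m$ have degree $b$ on the first factor and be the identity on the others. Form the fiber product with $f$ and project to the \emph{source} of this map. We get an admissible map $f^{(b)}$ of the same degree as $f$. Its class is $\cl f(bt_1,t_2,\dots,t_m)$, and $K_{f^{(b)}}$ is the pullback of $K_f$ under a finite map of degree $b$.

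\emph{Products of curves.} Write a rational number $\rho>2$ as $2+(g-1)/k$ with integers $g\geq2$, $k\geq1$. A hyperelliptic curve of genus $g$ has a map of degree $2k$ to $\CP^1$, and its ramification class is $\rho t$. So for rational $\rho_1,\dots,\rho_m>2$ there is a finite map from a product of curves of genus $\geq2$ to $P_m$ with class $1$ and relative canonical class $\sum\rho_it_i$.

The next lemma is the construction of Kodaira and Atiyah.
\begin{lem}\label{kod}
For $r\geq2$ there are a curve $C$, line bundles $L_\pm$ on $C\times C$ with $L_+^2>0>L_-^2$, and nonempty smooth divisors in $|rL_+|$ and $|rL_-|$.
\end{lem}
\begin{proof}
Let $C_0$ have genus two and let $C\to C_0$ be the covering with group $H_1(C_0;\Z/r)$. It induces zero on cohomology with $\Z/r$-coefficients in positive degrees. By the K\"unneth formula so does $C\times C\to C_0\times C_0$. The preimage of the diagonal is therefore a smooth divisor of negative square whose cohomology class is divisible by $r$. By the Lefschetz $(1,1)$-theorem and the divisibility of $\operatorname{Pic}^0$ it lies in some $|rL_-|$. For $L_+$ take any very ample bundle.
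\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
The logarithm maps $1+V_m$ bijectively to $V_m$. By Lemma \ref{fp} the elements $\log\cl f$ form a submonoid $\Gamma\subset V_m$. Let $\Gamma_\Q$ be the convex cone of all vectors with a positive multiple in $\Gamma$. It suffices to prove $\Gamma_\Q=V_m$. Indeed, if $\log u=\sum v_It_I$, then each $d^{|I|}v_It_I$ lies in $\Gamma$ for sufficiently divisible $d$, and so does their sum.

We argue by induction on $m$. The product of an admissible map with the identity of $\CP^1$ is admissible. So $\Gamma_\Q$ contains all summands of $V_m$ with $|I|<m$. It remains to show that the \emph{top coefficients} of the $\log\cl f$, those of $t_1\cdots t_m$, generate $\OQ_{2m}$ as a convex cone. For odd $m$ this group is zero. For $m=2$ the cyclic covers of Lemma \ref{kod} are finite over $P_2$, and by \eqref{cyc} their classes $r(1-r^2)L_\pm^2\,q_1$ have both signs. So let $m\geq4$ be even.

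\smallskip\noindent\emph{Step 1: admissible resolved quotients.}
Let $r\in\{4,5\}$. Let $\phi\colon B\to P_{m-3}$ be any surjective morphism from a variety of dimension $m-3$, and let $L$ be very ample on $B$ with $K_B+2L$ ample. Let $Y_1$, $Y_2$, $Y_3$ be $r$-fold cyclic covers of $C\times C$, $\CP^1$, $B$ associated to $L_\pm$, $\OO(1)$, $L$. The diagonal action on $W:=Y_1\times Y_2\times Y_3$ is of the kind considered in Sec. \ref{transfer}, with $Z$ the product of the ramification divisors. Its resolved quotient comes with a map
\[
f\colon X\to P_2\times P_1\times P_{m-3}=P_m.
\]
By \eqref{cyc} and \eqref{can},
\[
p^*K_X=K_{Y_1}+K_{Y_2}+(K_B+2L)+(r-3)(L-E).
\]
Restrict this to a reduced fiber of $\widetilde W\to P_m$. Bundles pulled back from $Y_1$ or $Y_2$ become trivial there. The ideal of $Z$ is a quotient of $L_\pm^{-1}\oplus\OO(-1)\oplus L^{-1}$, so $L-E$ is globally generated on the fiber. It is also ample relative to the map from the fiber to $B$. By $(*)$ the map $f$ is admissible.

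\smallskip\noindent\emph{Step 2: their top coefficients.}
The Chern roots of $\nu$ are $y=c_1L_\pm$, $t_3$ and $x=c_1L$, and $i_*1=yt_3x$. Since $t_3^2=y^3=0$ and $\PP(Y_2)=1$, Proposition \ref{formula} reads
\[
\pi_*p^*\PP(X)=\PP(Y_1)\PP(Y_3)\bigl(1+t_3\,y\,x\alpha_r(x)+t_3\,y^2x\beta_r(x)\bigr).
\]
Let a bar denote the pushforward from $Y_1$ to $P_2$, or from $Y_3$ to $P_{m-3}$, divided by the degree. As $\PP(Y_1)-1$ has top degree on the surface $Y_1$, we obtain
\[
\log\cl f=\log\overline{\PP(Y_1)}+\log\overline{\PP(Y_3)}
+t_3\,\overline{y}\,\frac{\overline{x\alpha_r(x)\PP(Y_3)}}{\overline{\PP(Y_3)}}
+t_3\,\overline{y^2}\,\frac{\overline{x\beta_r(x)\PP(Y_3)}}{\overline{\PP(Y_3)}}.
\]
Only the last term involves $t_1t_2t_3$. So the top coefficient is a positive multiple of $L_\pm^2\cdot\kappa(x)$, where
\[
\kappa(x):=\int_{P_{m-3}}\frac{\phi_*\bigl(x\beta_r(x)\Theta_r(x)\PP(B)\bigr)}{\phi_*\bigl(\Theta_r(x)\PP(B)\bigr)}.
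\]
Both signs of $L_\pm^2$ occur. Hence the cone of top coefficients contains the \emph{linear} span $\Sigma$ of all the $\kappa(x)$, for varying $r$, $\phi$ and $L$.

\smallskip\noindent\emph{Step 3: $\Sigma=\OQ_{2m}$.}
The denominator above is $\deg\phi$ plus a nilpotent element. So $\kappa$ is a polynomial map on the rational N\'eron-Severi group of $B$. The classes allowed in Step 1 are Zariski dense there. Thus $\kappa(x)\in\Sigma$ for \emph{every} rational divisor class $x$.

Let $F$ be a variety of dimension $m-4$ with a very ample bundle $A$, and put $a=c_1A$. Then $m-3$ general sections of $A$ define a dominant map from the total space of $A^{-1}$ to $\C^{m-3}$ which contracts the zero section $F$ to a point. By resolution of singularities it extends to a morphism $\phi\colon B\to P_{m-3}$ on a smooth projective compactification. Write
\[
\beta_r(x)\Theta_r(x)=\sum_{k\geq2}\gamma_{r,k}\,x^{2k-4}.
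\]
For $x=s\,c_1\OO(F)$ the numerator of $\kappa$ is supported at a point, so
\[
\deg\phi\cdot\kappa(x)=\sum_ks^{2k-3}\,\gamma_{r,k}\int_Fa^{2k-4}Q(a)\PP(F).
\]
Varying $s$, we see that each element $\gamma_{r,k}\int_Fa^{2k-4}Q(a)\PP(F)$ lies in $\Sigma$. This element is polynomial in $a$, so the same holds for all divisor classes $a$ on $F$. Take $F=F'\times\CP^{2k-4}$, with $F'$ a product of projective spaces and $a$ the hyperplane class of the last factor. Then $\gamma_{r,k}[F']\in\Sigma$.

Hence $\Sigma$ contains the part of degree $2m$ of the ideal generated by the $\gamma_{r,k}$. Now $\gamma_{r,2}=\beta_{r,2}$, and $\gamma_{r,k}\equiv\beta_{r,k}$ modulo decomposables. By Proposition \ref{gen} the ideal is $(q_1^2,q_2,q_3,\dots)$, which contains $\OQ_{2m}$.
\end{proof}

\section{Livn\'e's surface}\label{slivne}

Theorem \ref{twist} requires a surface with many fixed points compared to its Euler characteristic. The surface below is the ball quotient found in \cite{livne} (cf. also \cite{bh}). We verify the properties that we need.
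\begin{lem}\label{liv}
There is a surface $S$ with $\chi(S)=75$, $K_S^2=225$ and $K_S$ ample, and an action of $\mu_5$ on $S$ which is free off $25$ fixed points and is scalar multiplication on their tangent spaces. If $\widetilde S$ is the blow-up of these points and $E_S$ its exceptional divisor, then $K_S-2E_S$ is ample.
\end{lem}
\begin{proof}
Let $T\to\CP^1$ be the elliptic modular surface of level five \cite{shioda}, with fiber class $F$. Its singular fibers are twelve pentagons of rational curves. The $5$-torsion points of the generic fiber give $25$ disjoint sections, and each side of a pentagon meets five of them. We have $\chi(T)=60$ and $K_T=3F$, and each section has square $-5$.

Let $D_T$ be the sum of the $25$ sections and $O$ the zero section. Number the sides of each pentagon cyclically as $C_0,\dots,C_4$, with $C_0$ meeting $O$. The $5$-torsion points add up to zero, so
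\[
D_T\sim25\,O+kF+\sum_{\text{pentagons}}(v_1C_1+\dots+v_4C_4).
\]
Intersecting with the $C_i$ gives $(v_1,\dots,v_4)=-(10,15,15,10)$. Intersecting with $O$ gives $k=120$. Hence $D_T\sim5A$ for a divisor $A$ with $A^2=-5$ and $A\cdot F=5$.

Let $\widetilde S\to T$ be the associated cyclic cover. Its ramification divisor $E_S$, of class $A$, consists of $25$ rational curves of square $-1$. Contracting them yields $S$ with the stated action, and $\chi(S)=5(60-50)+25=75$. On $\widetilde S$ we have $K_{\widetilde S}=3F+4A$, so
\[
K_S=3(F+A),\qquad K_S-2E_S=3F+A.
\]
On $T$ the class $F+A$ has square $5$. It has degree zero on the $25$ sections and positive degree on all other curves. The class $3F+A$ has square $25$ and positive degree on all curves. So $K_S^2=225$, and both ampleness statements follow from Nakai's criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}]
Let $Y\to U$ be the fivefold cyclic cover branched along $D$, with ramification divisor $R$. Let $X$ be the resolved quotient of $W:=S\times Y$. Here $Z$ consists of $25$ copies of $R$, and $\nu$ has Chern roots $0,0,x$. Proposition \ref{formula} and \eqref{cyc} give the formula for $[X]$ with
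\[
\xi(x):=\Theta_5(x)\bigl([S]+25\,x\alpha_5(x)\bigr).
\]
We have $\xi_0=[S]=75q_1$, and $\xi_j\equiv25\alpha_{5,j+1}$ modulo decomposables for $j\geq1$. By Proposition \ref{gen} the $\xi_j$ are polynomial generators.

Since $\chi(E)=3\chi(Z)$,
\[
5\chi(X)=\chi(W)+14\chi(Z)=75\bigl(5\chi(U)-4\chi(D)\bigr)+350\chi(D),
\]
which is the formula for $\chi(X)$.

Finally \eqref{can} gives $p^*K_X=H+(K_U+2L)$ with $H:=K_S+2(L-E)$. The strict transform $\widetilde S\times R$ of $S\times R$ is a divisor of class $L-E$. So $H$ has nonnegative degree on curves not contained in it. On $\widetilde S\times R$ the class $H$ restricts to $(K_S-2E_S)+2L$, which is nef. Hence $H$ is nef. The components of the fibers of $\widetilde W\to U$ are copies of $S$, $\widetilde S$ and $\CP^2$. On these $H$ restricts to the ample classes $K_S$, $K_S-2E_S$ and $\OO(2)$. By $(*)$ the class $p^*K_X$ is ample, and so is $K_X$.
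\end{proof}

\section{The Euler characteristic}\label{euler}

\begin{proof}[Proof of Theorem \ref{alg}]
Let first $n$ be odd, so that $z=0$. Apply Theorem \ref{twist} to a hyperelliptic curve of genus three and $k$ times its hyperelliptic pencil. We get threefolds with $\chi=100k-300$, which can be negative, zero or positive. Products with curves of genus two finish this case.

Now let $n=m+2$ with $m\geq2$ even. We may replace $z$ by $-z$, and we may multiply $(\chi_0,z)$ by a positive rational number. Since the $\xi_j$ are generators, we can thus assume
\[
z=e\,m!\,\xi_{m/2}+\sum_{0\leq j<m/2}(2j)!\,\xi_jz_j,\qquad e\in\{0,1\},\quad z_j\in\OQ_{2m-4j}.
\]
Put
\[
x_0:=et_1+t_2+\dots+t_m,\quad u':=1+\sum_{0<j<m/2}z_j\,t_1\cdots t_{m-2j},\quad u'':=1+z_0\,t_1\cdots t_m.
\]
Then $\int_{P_m}\xi(x_0)u'u''=z$. By Theorem \ref{cover} there are $d\geq1$ and admissible maps $f'$, $f''$ with classes $u'(dt)$, $u''(dt)$.

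For $b\geq1$ let $f_b\colon U_b\to P_m$ be the fiber product of $f'$ and the base change $f''^{(b)}$. Its degree $\delta$ does not depend on $b$. Let $\sigma$ be the substitution $t_i\mapsto dt_i$ for $i<m$, $t_m\mapsto bd\,t_m$. The element $u'$ does not contain $t_m$, and $u''$ depends only on $t_1\cdots t_m$. So $\cl{f_b}=\sigma(u'u'')$, and with $x:=\sigma(x_0)$ we get
\begin{equation}\label{pont}
\int_{U_b}\PP(U_b)\,\xi(x)=\delta bd^mz.
\end{equation}
We performed the base change in the first variable rather than in the last in order to have the following two facts.
\begin{enumerate}
\item The number $\gamma:=\int_{U_b}c_1(U_b)\,t_1\cdots t_{m-1}$ does not depend on $b$.
\item For some $c>0$ independent of $b$, the class $K_{U_b}+c(bt_1+t_2+\dots+t_m)$ is ample.
\end{enumerate}
For (1), note that relative canonical classes add in fiber products, and that $K_{f''^{(b)}}\cdot bt_1t_2\cdots t_{m-1}$ is the pullback of $K_{f''}\cdot t_1\cdots t_{m-1}$ under a map of degree $b$. For (2), choose $c'>0$ such that $K_{f'}+c'\sum t_i$ and $K_{f''}+c'\sum t_i$ are ample. The sum of their pullbacks is ample on $U_b$, and $c=2c'+2$ works.

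Let $U$ be the fiber product of $U_b$ and a product of curves with $\rho_1=\dots=\rho_{m-1}=\rho$ and $\rho_m=\rho'$, where $\rho,\rho'>2$ are rational. The map $U\to U_b$ is finite, say of degree $\delta'$, and in rational cohomology
\[
\PP(U)=\PP(U_b),\qquad c(U)=c(U_b)\prod_i(1-\rho_it_i).
\]
Let $L$ be the pullback to $U$ of the line bundle on $P_m$ with class $x$. By (2), $K_U+2L$ is ample as soon as $2bd\geq c$ and $\rho\geq cb$. Then Theorem \ref{twist} and \eqref{pont} yield a variety $X$ with ample canonical bundle and
\[
[X]=\delta'\,\delta bd^mz,\qquad\chi(X)=\delta'\,F(\rho,\rho'),
\]
where
\[
F(\rho,\rho'):=\int_{U_b}c(U_b)\Bigl(75+\frac{50x}{1+5x}\Bigr)(1-\rho't_m)\prod_{i<m}(1-\rho t_i).
\]
As $X$ maps onto a curve of genus $\geq2$, we have $b_1(X)>0$.

It remains to solve $F(\rho,\rho')=\delta bd^m\chi_0$. The polynomial $F$ is affine in $\rho'$ and has degree $m-1$ in $\rho$. Since $m$ is even, the coefficient of $\rho^{m-1}$ is
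\[
75\delta\rho'-75\gamma-50\delta bd.
\]
By (1) we can fix $b$ so large that $2bd\geq c$ and this coefficient is negative at $\rho'=2$. Next fix $\rho\geq cb$ so large that $F(\rho,2)<\delta bd^m\chi_0$ and that $F(\rho,\cdot)$ has positive slope. The equation then has a rational solution $\rho'>2$.
\end{proof}

\section{Prescribing the Pontrjagin numbers exactly}\label{integral}

We turn to Theorem \ref{exact}. Let $n=2k$, $\Lambda:=\Omega_{2n}/\Tor\subset\OQ_{2n}$ and $\eta(x):=x/Q(x)$. If $x$ is an integral class of degree two with compact support on an oriented manifold $Y$ of real dimension $2n+2$, then $\int_Y\PP(Y)\eta(x)$ is the class of a submanifold dual to $x$. In particular it lies in $\Lambda$.

Theorem \ref{cover} will provide hypersurfaces in all classes of a subgroup of finite index. We reach the other classes by modifications over points, as is done for Milnor numbers in \cite{johnston} and \cite{su}. The input is the following result of \cite{fuehring}, Sec. 8: the ring $\Omega_*/\Tor$ is generated by the projective bundles of $\OO(-1,0)\oplus\OO(0,-1)\oplus\OO$ over $\CP^{r-1}\times\CP^{2l-r-1}$, $1\leq r\leq l$. These $\CP^2$-bundles and their products are toric. So $\Lambda$ is generated by toric varieties.

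By a \emph{modification} we mean a projective toric morphism $\pi\colon A\to\C^{n+1}$, with $A$ smooth, which is an isomorphism off the origin.
\begin{lem}\label{toric}
Every toric variety $F$ of dimension $n$ is an exceptional divisor of a modification.
\end{lem}
\begin{proof}
Let $\Delta\subset\R^n$ be the polytope of an ample line bundle on $F$. The total space of the dual bundle has the polyhedron $\Pi_0=\{(sw,s):w\in\Delta,\ s\geq1\}$. Choose a lattice basis in the interior of the cone over $\Delta\times\{1\}$, and let $O$ be the cone that it spans. Choose a lattice translate $O'$ of $O$ with $\Delta\times\{1\}$ in its interior.

The polyhedron $\Pi_0\cap O'$ differs from $O'$ by a bounded set. So it defines a projective toric morphism to $\C^{n+1}$ which is an isomorphism off the origin. It agrees with $\Pi_0$ near the facet $\Delta\times\{1\}$, so $F$ is an exceptional divisor lying in the smooth locus. Now take a projective toric resolution which does not change the smooth locus.
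\end{proof}

For a divisor $G$ supported on $\pi^{-1}(0)$ put $\omega(\pi,G):=\int_A\PP(A)\eta(-G)\in\Lambda$. Let $K_\pi$ be the relative canonical divisor. We call $(\pi,G)$ a \emph{model} if $-G$ and $K_\pi-G$ are $\pi$-very ample.
\begin{lem}\label{models}
The classes $\omega(\pi,G)$ of models generate the group $\Lambda$.
\end{lem}
\begin{proof}
Let $\Lambda'$ be the subgroup that they generate, and let $l\geq1$. For $F$ and $\pi$ as in Lemma \ref{toric} we have $\omega(\pi,-F)=[F]$. Choose an exceptional divisor $G_0$ with $-G_0$ relatively ample. For large $s$ the pair $(\pi,sG_0-F)$ is a model. Its class is a polynomial in $s$ with rational coefficients, so it is congruent to $[F]$ modulo $l\Lambda$ when $s$ is sufficiently divisible. Hence $\Lambda'+l\Lambda=\Lambda$ for all $l$, and $\Lambda'=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Fix models $(\pi_\tau,G_\tau)$, $1\leq\tau\leq T$, whose classes $\omega_\tau$ generate $\Lambda$. The direct images of $\OO(-G_\tau)$ and $\OO(K_{\pi_\tau}-G_\tau)$ are monomial ideals which generate these sheaves. Fix $s$ such that all these ideals contain the $s$-th power of the maximal ideal of the origin.

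\smallskip\noindent\emph{Step 1: the ambient variety.}
Let $z_1,\dots,z_l$ consist of a basis of $\Lambda$ and its negatives. Put $\theta:=\int_{P_{n+1}}\eta(t_1+\dots+t_{n+1})$ and $z_0:=-\theta$. By Theorem \ref{cover} there are $N\geq1$ and admissible maps $f_i$ to $P_n$ with
\[
\cl{f_i}=1+Nz_i\,t_1\cdots t_n,\qquad0\leq i\leq l.
\]
After a fiber product with a product of curves we may assume that each $K_{f_i}$ is ample. Choose a multiple $c\geq3$ of $N$ such that all $f_{i*}\OO\otimes\OO(c,\dots,c)$ are globally generated. Then $f_i^*\OO(c,\dots,c)$ has a section $\sigma_i$ which takes distinct values at the points of a general fiber. Put $h:=(Ts+1)c$.

Given integers $b\geq1$ and $0\leq k_i\leq b$, let $f\colon U\to P_n$ be the fiber product of $3h^n/N$ copies of $f_0^{(b)}$ and of the maps $f_i^{(b+k_i)}$, $1\leq i\leq l$. Its degree $\delta$ does not depend on $b$ or the $k_i$, the class $K_f$ is ample, and
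\[
\cl f=1+\Bigl(-3bh^n\theta+N\sum_{i\geq1}k_iz_i\Bigr)t_1\cdots t_n.
\]
On $Y:=U\times\CP^1$ consider the line bundles $H_0:=\OO(3bc,c,\dots,c)$ and $H:=(Ts+1)H_0$. Then $K_Y+H_0$ is ample, and
\begin{equation}\label{hyp}
\int_Y\PP(Y)\eta(H)=\delta hN\sum_{i\geq1}k_iz_i.
\end{equation}
Now let $z\in\Lambda$ be given. We can write
\[
z=\sum_\tau n_\tau\omega_\tau+\delta hN\sum_{i\geq1}k_iz_i
\]
with integers $n_\tau,k_i\geq0$. We use these $k_i$, and any $b$ which exceeds all $n_\tau$ and $k_i$.

\smallskip\noindent\emph{Step 2: the points.}
Take a general line in $P_{n+1}$ parallel to the first axis, $\sum n_\tau$ general points on it, and one point of $Y$ above each. Divide the latter into sets $S_\tau$ of $n_\tau$ points, with ideals $\mathcal I_\tau$. We claim that $H_0\otimes\mathcal I_\tau$ is globally generated.

The ideal of the image $\overline S_\tau\subset P_{n+1}$ is generated by sections of $H_0$, because $n_\tau\leq b$. As $Y$ is \'etale over $\overline S_\tau$, their pullbacks generate the ideal of the full preimage. Let $y'\notin S_\tau$ lie in this preimage, over the same point as $y\in S_\tau$. The points $y$ and $y'$ differ in some factor of the fiber product. Multiply the section $\sigma_i$ of this factor by a section from $P_{n+1}$ which does not vanish on $\overline S_\tau$. Since $b+k_i\leq3b$, we obtain in this way a section of $H_0$ with different values at $y$ and $y'$. Subtract a section from $P_{n+1}$ with the same values on $S_\tau$, which exists by interpolation in the first variable. The difference vanishes on $S_\tau$ but not at $y'$. This proves the claim.

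\smallskip\noindent\emph{Step 3: the hypersurface.}
Choose general sections $w_0,\dots,w_n$ of $H_0\otimes\mathcal I_\tau$ and $w$ of $H_0$. The functions $w_j/w$ are \'etale coordinates at every point of $S_\tau$, and we use them to insert the model $(\pi_\tau,G_\tau)$ there. Doing this for all $\tau$ gives a variety $\pi\colon\widetilde Y\to Y$ and an exceptional divisor $G$.

The two ideals belonging to $\tau$ are generated by $\mathcal I_\tau^s$ and by monomials of degree $<s$ in the $w_j/w$. So they become globally generated after twisting by $sH_0$. Hence $TsH_0-G$ and $TsH_0+K_\pi-G$ are globally generated on $\widetilde Y$. In particular $H-G$ is globally generated and big. By Bertini's theorems a general $X\in|H-G|$ is smooth and connected. Its canonical bundle is the restriction of
\[
\pi^*(K_Y+H_0)+(TsH_0+K_\pi-G),
\]
which is ample by $(*)$. So $X$ is K\"ahler-Einstein.

Finally, $H$ is trivial near the exceptional locus, whence $\eta(H-G)=\eta(H)+\eta(-G)$. A general member of $|H|$ misses that locus, so its class is given by \eqref{hyp}. We conclude that
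\[
[X]=\delta hN\sum_{i\geq1}k_iz_i+\sum_\tau n_\tau\omega_\tau=z.\qedhere
\]
\end{proof}

\end{document}
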